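# Hausdorff Néron models and zero loci without Griffiths transversality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider holomorphic sections of a family of intermediate Jacobians whose real coordinates are $o(\log 1/|\tau|)$ along every arc. We show that their zero loci have analytic closure, with no transversality or admissibility assumption and for an arbitrary boundary. The growth condition is optimal. If the boundary is a smooth divisor, these sections are exactly those of a Hausdorff complex Lie group, which is characterized by the Néron mapping property. For normal crossings with unipotent monodromy we determine when a Lie group with this mapping property exists.

## Introduction

Let $\bar S$ be a complex manifold, $D$ a nowhere dense closed analytic subset, and $\mathbf H$ a polarizable variation of torsion-free $\mathbf Z$-Hodge structure of weight $w<0$ on $S=\bar S\setminus D$. Write $J=\mathcal V/\Gamma$ for its family of intermediate Jacobians, where $\mathcal V$ has fibers $H_{\mathbf C}/F^0$ and $\Gamma$ is the lattice.

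For $D$ a smooth divisor and $w=-1$, M. Saito [16] showed that the Néron model of Green, Griffiths and Kerr [9] is Hausdorff. He deduced that the zero locus of an admissible normal function has analytic closure, see also [4]. This statement, conjectured by Green and Griffiths, is now known for any $D$ by [5], [12], and by [20] for $w=-1$. Néron models over general bases were constructed in [6] and [20]. The second is a Hausdorff analytic space, and graphs the admissible normal functions with torsion singularities.

These results assume Griffiths transversality (in [12], at least at the boundary). Normal functions are too few to characterize a model: over a curve, Saito and Schnell [18] found a whole chain of Hausdorff Lie groups, each of which can serve as the identity component. We replace transversality and admissibility by a growth condition, and obtain a model determined by a mapping property.

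An *arc* is a holomorphic map $f$ from a disk, with coordinate $\tau$, to $\bar S$ such that $f(\tau)\in S$ for $\tau\ne0$. If $w=-1$, the fibers of $J$ are the real tori $H_{\mathbf R}/H_{\mathbf Z}$. So along an arc a section lifts to a multivalued function $b(\tau)$ with values in a fixed real vector space. We call a holomorphic section *tame* if along every arc
$$b(\tau)=o(\log 1/|\tau|)\quad\text{for bounded }\arg\tau .$$
See (1.2) for $w<-1$. Admissible normal functions are tame.

**Theorem 1.** *The closure in $\bar S$ of the zero locus of a tame section $\nu$ is analytic. If $D$ is a smooth divisor near $s$ and the local cohomology class of $\nu$ at $s$ is nonzero, then $s$ does not belong to this closure.*

One cannot replace $o$ by $O$, see (1.6)(i). By Chow's theorem we get

**Corollary 1.** *If $\bar S$ is projective, the zero locus of any tame section is algebraic.*

Assume for the moment that $w=-1$, $D$ is a smooth divisor, and the local monodromy $e^N$ is unipotent. Let $\widehat{\mathcal V}/\widehat\Gamma$ be the Zucker extension. For $s\in D$, let $\mathcal V^{\rm Inv}_s\subset\widehat{\mathcal V}_s$ be the image of $\operatorname{Ker}N$. Let $\mathcal V_s^{\rm tame}$ be the set of values at $s$ of the tame sections of $\widehat{\mathcal V}$ over a transversal disk. Using the limit mixed Hodge structure, set
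$$\rho_s=\sum_{p,q\le-2}h^{p,q}(\operatorname{Ker}N).$$

**Theorem 2.** *Under these assumptions $\mathcal V_s^{\rm tame}$ is a real vector space containing $\mathcal V_s^{\rm Inv}$ with real codimension $\rho_s$. Distinct points of its image in the Zucker extension have disjoint neighborhoods there.*

The separation was proved for $\mathcal V_s^{\rm Inv}$ in [16]. The additional tame sections violate transversality even at the boundary.

We say that a complex Lie group $\mathcal J$ over $\bar S$ extending $J$ is a *Néron model* if it has the following property. For every submersion $T\to\bar S$, restriction is a bijection from the holomorphic $\bar S$-maps $T\to\mathcal J$ onto the tame sections of the pull-back of $J$ to $T$. No separation or countability axiom is imposed on $\mathcal J$. Such a model is unique if it exists.

**Theorem 3.** *Assume $w=-1$.*

(i) *If $D$ is a smooth divisor, the Néron model exists and is Hausdorff. If the monodromy is unipotent, its identity component maps onto that of [9]. If moreover $\bar S$ is a curve, its component group at $s$ is $H^1(\Delta^*,\mathbf H_{\mathbf Z})_{\rm tors}\oplus\mathbf R^{\rho_s}$.*

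(ii) *Let $D$ be a divisor with normal crossings, with unipotent local monodromies $e^{N_j}$. The Néron model exists if and only if, for each $s\in D$, the images of the $\operatorname{Ker}N_j$ in $\widehat{\mathcal V}_s$ are spanned by subsets of one basis. Its identity component is then Hausdorff.*

For a curve with unipotent monodromy the identity component is the space $Y_1$ of [18]. Its extension to normal crossings is raised as a difficulty in [18], Remark 2.8. A criterion for arbitrary $D$ is given in (3.3).

Theorem 1 follows from the boundedness of $b$, as it does for normal functions in [5], [20], [2]. We obtain boundedness from a variant of the curve test of Bakker, Klingler and Tsimerman [3]. The analysis in one variable develops the polynomial method of [16], Lemma 2.5.

Section 1 fixes the notation. Section 2 contains the estimates and the proofs of Theorems 1 and 2. Theorem 3 is proved in Section 3.

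## 1. Preliminaries

**1.1. Charts.** A *chart* is a polydisk with coordinates $t=(t_1,\dots,t_n,t')$ in which $D$ is the union of the $D_j=\{t_j=0\}$ and the monodromies $T_j=e^{N_j}$ are unipotent. We obtain charts over $\bar S$ by resolving $D$ and taking roots of coordinates. Every arc lifts to one of them after ramification. Write
$$t_j=e^{2\pi iz_j},\qquad z_j=x_j+iy_j,\qquad N(z)=\textstyle\sum_jz_jN_j .$$
The $x_j$ always stay in a bounded set, and the polydisk is shrunk when necessary.

On the universal covering the lattice is a fixed group $H_{\mathbf Z}$. The Hodge filtration is $\Phi=e^{N(z)}F(t)$, with $F$ holomorphic on the polydisk [19]. The bundle $\widehat{\mathcal V}$ has fibers $H_{\mathbf C}/F^0(t)$, and $e^{N(z)}$ identifies it with $\mathcal V$ over $S$. The subset $\widehat\Gamma$ is the union of the graphs of the single-valued local sections of the lattice.

Let $W$ be the monodromy filtration of $N(\theta)$ centered at $w$. It is independent of $\theta\in\mathbf R^n_{>0}$, and $\operatorname{Ker}N(\theta)\subset W_w$. For $c\in\mathbf C^n$ the pair $(W,e^{N(c)}F(0))$ is a mixed Hodge structure on which the $N_j$ have type $(-1,-1)$, see [7]. In any mixed Hodge structure
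$$H_{\mathbf R}\cap F^p\cap W_{2p-1}=0.\tag{1.1.1}$$
By [7], 2.6 and 2.8, there is a holomorphic matrix $g$ with
$$F(t)=g(t)F(0),\qquad g(0)=1,\qquad [N_j,g(t)]=0\ \text{ on }D_j.\tag{1.1.2}$$

Let $I^{p,q}$ be Deligne's bigrading of $(W,F(0))$, and set $A=\bigoplus_{p<0}I^{p,q}$. We trivialize $\widehat{\mathcal V}$ by $A$. For the mixed Hodge substructures $K'=\operatorname{Ker}N_j^k$, (1.1.2) gives
$$K'=(K'\cap A)\oplus(K'\cap F^0(t))\quad\text{for }t\in D_j.\tag{1.1.3}$$

**1.2. Tame sections.** In a Hodge structure of weight $w<0$, each $v\in H_{\mathbf C}/F^0$ is uniquely represented by $u+i\delta$, with $u,\delta$ real and $\delta\in\bigoplus_{p,q<0}H^{p,q}$. Set
$$b(v)=u+\textstyle\sum_{p,q}c_{p,q}\delta^{p,q}\in H_{\mathbf R}.$$
Here the $c_{p,q}$ are the universal constants for which $b$ gives the $\mathfrak{sl}_2$-splitting of the extension defined by $v$, see [11], [5]. Our proofs use only two properties. The map $b$ is the identity on $H_{\mathbf R}$, and $b(v)$ is a constant linear combination of the Hodge components of a representative of $v$ and of its conjugate. For $w=-1$ we have $\delta=0$.

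Let $\nu$ be a holomorphic section of $J$. On an arc put $\tau=e^{2\pi i\zeta}$, $\eta=\operatorname{Im}\zeta$, and lift $\nu$ to a multivalued section $\tilde\nu$ of $\mathcal V$. We say that $\nu$ is *tame on the arc* if, for bounded $\operatorname{Re}\zeta$ and $\eta\to\infty$,

(a) $b(\tilde\nu)=o(\eta)$;

(b) $\tilde\nu$ has representatives in $H_{\mathbf C}$ of polynomial growth in $\eta$.

For $w=-1$, (a) implies (b). Tameness on all arcs is preserved by sums and pull-backs, and can be checked after ramification. Admissible normal functions are tame by the one-variable case of [5], Corollary 2.34, which states that their $\mathfrak{sl}_2$-splitting is bounded on vertical strips. A section of $\mathcal V$ is called tame if its image in $J$ is.

**1.3. Local form of a section.** In a chart, a lift satisfies $\tilde\nu(z+e_j)=T_j\tilde\nu(z)+\gamma_j$ with $\gamma_j\in H_{\mathbf Z}$. The cocycle $(\gamma_j)$ defines the local cohomology class of $\nu$. Extend the $T_j$ to $H'=H\oplus\mathbf Z\mathbf 1$ by $T_j\mathbf 1=\mathbf 1+\gamma_j$. Then
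$$\mathbf 1+\tilde\nu=e^{N(z)}(\mathbf 1+\sigma(t))\tag{1.3.1}$$
for a single-valued holomorphic function $\sigma:S\to A$.

If $\nu$ is tame on the disks parallel to the coordinate axes, $\sigma$ has logarithmic growth on each of them. Its negative Laurent coefficients then vanish, so $\sigma$ is holomorphic on the polydisk.

**1.4. Denominators.** Let $\mathcal A$ be the ring of polynomials in $x,y$ whose coefficients are real analytic functions of $t$ near $0$. Choose frames of the $\Phi^p$ of the form $e^{N(z)}g(t)v_i$. Let $\Theta_p\in\mathcal A$ be the determinant formed by the frames of $\Phi^p$ and $\overline{\Phi^{w+1-p}}$. Let $\Theta$ be the product of the $\Theta_p$ over the steps of the filtration. By Cramer's rule the Hodge projectors have entries in $\Theta^{-1}\mathcal A$. So if $\sigma$ is holomorphic on the polydisk,
$$b(\tilde\nu)=P/\Theta\quad\text{with }P\in\mathcal A\otimes H.\tag{1.4.1}$$
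We claim that on $\Sigma=\{y_1\ge\dots\ge y_n\}$, with $y_{n+1}=1$,
$$|\Theta|\asymp M(y):=\prod_j(y_j/y_{j+1})^{d_j}\quad\text{for some }d_j\in\mathbf R.\tag{1.4.2}$$

Let $W^j$ be the monodromy filtration of $N_1+\dots+N_j$ centered at $0$. These filtrations have a common splitting $H_{\mathbf C}=\bigoplus_{m\in\mathbf Z^n}H_m$. They are filtrations by mixed Hodge substructures, so we may split them on each $I^{p,q}$ and take the $v_i$ homogeneous. By [8], 5.21 and [10], 3.4.2, the Hodge norm of $e^{N(z)}v$ is equivalent on $\Sigma$ to
$$\|v\|=\sum_m\prod_j(y_j/y_{j+1})^{m_j/2}|v_m|.$$

Put $t^{(j)}=(0,\dots,0,t_{j+1},\dots,t_n,t')$. The difference $g(t^{(j-1)})-g(t^{(j)})$ is $O(|t_j|)$ and preserves $W^1,\dots,W^{j-1}$. So its operator norm for $\|\cdot\|$ is $O(|t_j|y_j^C)$. Also $g(t^{(n)})-1$ tends to zero and preserves every $W^j$. Hence $\|g(t)-1\|\to0$ as $t\to0$.

It follows that the Hodge norm of the wedge product of each frame is equivalent to a monomial. The two frames in $\Theta_p$ span orthogonal subspaces, and the lattice has constant covolume. This proves (1.4.2).

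**1.5. The kernel filtration.** Assume $n=1$ and $w=-1$. Put $K=\operatorname{Ker}N$ and $K_j=\operatorname{Ker}N^{j+1}$, with the filtration $F=F(0)$. Then $N^j:K_j/K_{j-1}\to W_{-1-j}K$ is an isomorphism of type $(-j,-j)$. Sending $v\in K_j$ to $(N^jv)X^j/j!$ identifies the graded space with
$$\mathcal P=\Big\{\varphi=\sum_j\varphi_jX^j/j!\ :\ \varphi_j\in W_{-1-j}K\Big\},$$
and $N$ with $d/dX$. Consider the conditions
$$(C_j^-)\quad\varphi^{(j)}(-i)\in F^{-j},\qquad\qquad(C_j^+)\quad\varphi^{(j)}(i)\in\overline F^{-j}.$$
They are equivalent for real $\varphi$. Let $L\subset\mathcal P_{\mathbf C}$ be the subspace defined by all the $(C_j^-)$.

Choose a real splitting of the $K_j$, identifying $H$ with $\mathcal P$. Let $\delta_y$ act by $y^j$ in degree $j$. As $t\to0$,
$$\delta_ye^{zN}\delta_y^{-1}\to e^{i\,d/dX},\qquad\delta_y\Phi^0\to L.\tag{1.5.1}$$
For the second limit, take a basis of $F^0$ adapted to the $K_j$. Then use that $g(0,t')$ preserves the $K_j$, while $g(t)-g(0,t')$ is exponentially small.

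If the class of $\nu$ is not torsion, the kernel of $N$ on $H'$ is still $K$. The same construction then identifies $H'$ with a subspace of $K[X]$ containing $\mathcal P$. We choose its splitting compatible with $H$.

**1.6. Examples.** (i) On the constant family $\mathbf C/\mathbf Z[i]$ over $\Delta^*$, the section $\nu=z$ has $b=(x,y)=O(\log1/|t|)$. It vanishes at $t=e^{-2\pi k}$ for every $k>0$.

(ii) Let $H$ consist of the polynomials of degree at most $3$, with $N=d/dX$. Let $\Phi^{k-2}$ consist of the multiples of $(X+z)^k$. Coordinates on $\widehat{\mathcal V}$ are $(\varphi(-z),\varphi'(-z))$, and $\mathcal V_0^{\rm Inv}=\mathbf C\times0$. With $Y=X+x$, the constant sections $(0,1)$ and $(0,i)$ have the real representatives
$$-Y(Y^2+y^2)/(2y^2)\qquad\text{and}\qquad-(Y^2+y^2)/(2y).$$
The first is bounded and the second grows like $y$. Thus $\mathcal V_0^{\rm tame}=\mathbf C\times\mathbf R$.

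## 2. Growth estimates

We begin with the estimate underlying Theorem 1. An arc in a chart is *monomial* if $t'$ is constant and each $t_j$ is a constant multiple of a nonnegative power of $\tau$.

**2.1. Theorem.** *If $\nu$ is tame on the monomial arcs of a chart, then $b(\tilde\nu)$ is bounded near the origin, for bounded $x$.*

*Proof.* (Compare [3], Section 4.) By (1.3) and (1.4), it suffices to show $P=O(M)$ on $\Sigma$. Fix $j$ and write
$$P=\sum_{\alpha\in\mathbf N^j}y_1^{\alpha_1}\cdots y_j^{\alpha_j}P_\alpha,$$
where the polynomials $P_\alpha$ do not involve $y_1,\dots,y_j$. Let $P_\alpha^0$ be obtained by setting $t_1=\dots=t_j=0$ in their coefficients.

Fix $x$, $y_{j+1}\ge\dots\ge y_n$ and $t'$. Take integers $\theta_1>\dots>\theta_j>0$, and let $y_k=\theta_k\eta$ for $k\le j$. This is a ray in a monomial arc. Along it $P$ and $\Theta$ are polynomials in $\eta$ up to exponentially small terms, and $|\Theta|\asymp\eta^{d_j}$. So $d_j$ is an integer.

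Tameness gives $P=o(\eta^{d_j+1})$. Therefore $\sum_{|\alpha|=l}\theta^\alpha P^0_\alpha=0$ for $l>d_j$. The possible $\theta$ are Zariski dense, so $P_\alpha^0=0$ for $|\alpha|>d_j$. Consequently
$$|P_\alpha|\le C|t_j|y_j^C\quad\text{on }\Sigma,\quad\text{if }|\alpha|>d_j.\tag{2.1.1}$$

Now consider the monomials $y^\beta$ of $P$. Those with $\beta_1+\dots+\beta_j\le d_j$ for every $j$ contribute $O(M)$. Group the others by the first $j$ for which this inequality fails, and by $\alpha=(\beta_1,\dots,\beta_j)$. Such a group has sum $y^\alpha P_\alpha$. In $y^\alpha/M$ the exponent of $y_k/y_{k+1}$ is nonpositive for $k<j$, so $y^\alpha/M\le y_j^C$. By (2.1.1) this group also contributes $O(M)$. ∎

**2.2. Remark.** For $w=-1$, a section is tame if and only if in every chart, near the origin and for bounded $x$, it is definable in $\mathbf R_{\rm an,exp}$ as a map to $H_{\mathbf R}/H_{\mathbf Z}$. One direction follows from (2.1) and (1.4.1). Conversely, cover the torus by finitely many small balls. Their inverse images have finitely many connected components, and the lift is bounded on each of them.

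**2.3. Proof of Theorem 1.** Let $Z$ be the zero locus. By the proper mapping theorem we may prove the first assertion in a chart. At a zero, $\tilde\nu$ is represented by some $u\in H_{\mathbf Z}$, and then $u=b(\tilde\nu)$. By (2.1) only finitely many $u$ occur for $0\le x_j\le1$. So (1.3.1) shows that $Z$ is definable in $\mathbf R_{\rm an,exp}$ near the origin. A locally definable analytic subset of the complement of an analytic set has analytic closure ([14], Theorem 4.4). This gives the first assertion.

Now let $D$ be smooth and $s\in\bar Z$. Pass to a cyclic covering which is a chart. There is an arc centered at the origin whose punctured disk lies in $Z$. Choose the lift $\tilde\nu$ which vanishes along it. If $\theta>0$ is the order of $t_1$ on the arc, then $T_1^\theta\mathbf 1=\mathbf 1$. Unipotence gives $T_1\mathbf 1=\mathbf 1$. Hence $\tilde\nu$ is a single-valued section of $\widehat{\mathcal V}$ vanishing at the origin.

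A Galois conjugate of $\tilde\nu$ has the same properties. The difference of the two is a lattice vector in $\operatorname{Ker}N\cap F^0(0)$, and is zero by (1.1.1). So $\tilde\nu$ descends to a single-valued lift near $s$, and the class of $\nu$ vanishes. ∎

From now on $w=-1$. In the rest of this section we use the notation of (1.5).

**2.4. Lemma.** *Let $\varphi\in\mathcal P_{\mathbf C}$ be divisible by $X^k$. Assume that it satisfies the conditions $(C_j^\pm)$ with at most $k$ exceptions, each having $j\ge k-1$. Then $\varphi=0$.*

*Proof.* We use the Rolle argument of Birkhoff interpolation, compare [1]. Suppose $\varphi\ne0$, and let $-1-l$ be the highest weight of its coefficients. Its image in $(\operatorname{Gr}^W_{-1-l}K)[X]$ has degree at most $l$. Take a nonzero coordinate $\psi$ of this image, of type $(p,q)$ with $p+q=-1-l$. Apart from the exceptions,
$$\psi^{(j)}(-i)=0\quad(j<-p),\qquad\psi^{(j)}(i)=0\quad(j<-q).$$
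The real or imaginary part of $\psi(is)$ is a nonzero real polynomial $\chi(s)$, of degree $d\le l$. Its derivatives have the corresponding prescribed zeros at $\pm1$, and at $0$ for $j<k$.

Let $e_j$ be the number of prescribed zeros of $\chi^{(j)}$. Without exceptions, the endpoints contribute at least $d+1$ to $\sum_{j\le d}e_j$. If an exception with $j\le d$ occurs, then $d\ge k-1$, and the $k$ conditions at $0$ compensate for all the exceptions. So $\sum_{j\le d}e_j\ge d+1$.

Let $m_j$ be the number of distinct zeros of $\chi^{(j)}$ in $[-1,1]$. Rolle's theorem gives zeros of $\chi^{(j)}$ strictly between consecutive zeros of $\chi^{(j-1)}$, and none of these is a prescribed zero. Hence $m_0\ge e_0$ and $m_j\ge m_{j-1}-1+e_j$. This gives $m_d\ge1$, which is absurd. ∎

For $k=0$ the lemma gives $\mathcal P_{\mathbf R}\cap L=0$. Counting dimensions type by type, we get
$$\mathcal P_{\mathbf C}=\mathcal P_{\mathbf R}\oplus L.\tag{2.4.1}$$
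This holds for any real mixed Hodge structure $K$ of negative weights. For $a\in W_{-2}K_{\mathbf C}$, let $\varphi_a$ be the real polynomial congruent to $a(X+i)$ modulo $L$. Define a real linear map
$$\lambda:W_{-2}K_{\mathbf C}/F^{-1}\to W_{-2}K_{\mathbf R},\qquad\lambda(a)=\varphi_a(0),$$
and put $R=\operatorname{Ker}\lambda$.

**2.5. Proposition.** *Assume that the chart is a disk.*

(i) *The class of a tame section is torsion.*

(ii) *A section $\sigma$ of $\widehat{\mathcal V}$ is tame if and only if $\sigma(0)$ is represented by some $v\in K_1$ with $\lambda(Nv)=0$. Thus $\mathcal V_0^{\rm tame}/\mathcal V_0^{\rm Inv}\cong R$.*

(iii) *We have $R\cap iR=0$ and $\dim_{\mathbf R}R=\rho_0$.*

*Proof.* We treat together sections of class zero, for which we put $v(t)=\sigma(t)$, and sections of non-torsion class, for which we put $v(t)=\mathbf 1+\sigma(t)$. We may change $v(t)$ by a section of $F^0(t)$. Let $u$ be the real vector congruent to $e^{zN}v(t)$ modulo $\Phi^0$. Tameness means $u=o(y)$.

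Suppose $N^{k+1}v(0)=0$, and put $a=N^kv(0)$. By (1.5.1) and (2.4.1), the rescaled projections onto the real vectors converge. Hence
$$y^{-k}\delta_yu\to\varphi,\qquad\varphi\text{ real},\qquad\varphi-a(X+i)^k/k!\in L.\tag{2.5.1}$$
In particular $\varphi$ satisfies $(C_j^\pm)$ for $j\ne k$. If the section is tame, $\varphi$ is divisible by $X^k$.

Assume the section is tame, and choose $v(t)$ with $k$ minimal. Suppose $k\ge2$ and $a\in W_{-1-k}K$. Then $\varphi\in\mathcal P$, so $\varphi=0$ by (2.4). Thus
$$a\in F^{-k}W_{-1-k}K=N^k(F^0\cap K_k),$$
contradicting minimality.

For class zero we always have $a\in W_{-1-k}K$, so $k\le1$. Using (2.5.1) with $k=1$, we see that $u=o(y)$ is equivalent to $\varphi(0)=0$. This proves (ii).

For a non-torsion class we have $k\ge1$ and $a\notin W_{-1-k}K$. This was just shown for $k\ge2$. For $k=1$, the relation $a\in W_{-2}K=NK_1$ would give an invariant element of $\mathbf 1+H_{\mathbf C}$, making the class torsion. Modulo $W_{-1-k}K$ we then have $\varphi\equiv aX^k/k!$. So the image of $a$ in $K/W_{-1-k}K$ is real and nonzero, and it lies in $F^0$ by $(C_0^-)$. This contradicts (1.1.1), and (i) follows.

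If $a,ia\in R$, then $\varphi_{ia}-i\varphi_a$ is divisible by $X$ and satisfies every condition except possibly $(C_1^+)$. It vanishes by (2.4). Hence $\varphi_a=0$ and $a\in F^{-1}$. So $R\cap iR=0$.

The map $\lambda$ is functorial in $K$. It therefore preserves $W$, and its graded pieces can be computed on $\operatorname{Gr}^WK$. Its source is the space of real $\varphi\in\mathcal P$ satisfying the conditions with $j\ne1$. Complexify, and consider a line of type $(p,q)$ with $p+q\le-2$. It contributes $1$ to the dimension of the target. It contributes $\varepsilon$ to that of the source, where $\varepsilon$ counts those of $p,q$ which are $\le-2$. If $\varepsilon\ge1$, evaluation at $0$ is nonzero on this part, by (2.4) with $k=1$.

So $\lambda$ is injective in weight $-2$ and surjective in each lower weight. Its kernel thus has the same dimension as the graded kernel, to which only the lines with $\varepsilon=2$ contribute. This dimension is $\rho_0$. ∎

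**2.6. Corollary.** *In a chart with $n=1$, let $\sigma$ be a tame section of $\widehat{\mathcal V}$. If its value lies in $\mathcal V^{\rm Inv}$ at one point of $D$, then it does so at every point of $D$.*

*Proof.* Its image $\xi$ in $(\widehat{\mathcal V}/\mathcal V^{\rm Inv})|_D$ is holomorphic and takes values in the spaces $R_s$. Their union is closed, since $\lambda$ depends continuously on $s$. Suppose $\xi(s)=0$ and $\xi\not\equiv0$. On a suitable disk in $D$ we have $\xi=\tau^k(\xi_0+O(\tau))$, with $k>0$ and $\xi_0\ne0$. Divide by $|\tau|^k$ and let $\tau\to0$ in all directions. This gives $\mathbf C\xi_0\subset R_s$, contrary to (2.5)(iii). ∎

**2.7. Proof of Theorem 2.** The first assertion is (2.5). For the second, take differences. It suffices to show that a point $p\in\mathcal V_0^{\rm tame}\subset A$ in the closure of $\Gamma$ lies in $\widehat\Gamma_0$. Take sequences $t\to0$, $u\in H_{\mathbf Z}$ and $v\in A$ with
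$$e^{-zN}u\equiv v\ \bmod F^0(t),\qquad v\to p.$$
If infinitely many $u$ lie in $K$, these are bounded, because $K_{\mathbf R}\to\widehat{\mathcal V}_0$ is injective. The assertion follows in that case.

Otherwise we may assume $u\in K_k\setminus K_{k-1}$ for a fixed $k\ge1$. Put $r=|\delta_yu|$. By (1.1.3), the components of $v$ in degrees $>k$ are $O(|t_1|y^Cr)$. Thus
$$\delta_yv=y^k(p_k+o(1))+o(r),$$
where $p_k$ is the component of $p$ in degree $k$.

Now (1.5.1) and (2.4.1) give $r=O(y^k)$. It follows that $p\in K_k$, and that $y^{-k}\delta_yu$ converges to the polynomial $\varphi$ of (2.5.1) with $a=N^kp$. Since $N^kH_{\mathbf Z}$ is discrete, $\varphi$ has degree exactly $k$. In particular $a\ne0$.

But $p$ is tame, so $N^2p=0$ by (2.5) and (1.1.3). Hence $k=1$ and $\varphi(0)=0$. Thus $\varphi=cX$ with $0\ne c\in K_{\mathbf R}$, and $(C_0^-)$ contradicts (1.1.1). ∎

## 3. Néron models

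Let $\mathcal E$ be the sheaf on $\bar S$ of sections $v$ of $\mathcal V$ such that both $v$ and $iv$ are tame. It will be the Lie algebra of the Néron model.

**3.1. Lemma.** *In a chart, put $A_j=A\cap\operatorname{Ker}N_j$. Then*
$$\mathcal E=\{\sigma\in\mathcal O\otimes A\ :\ \sigma|_{D_j}\text{ has values in }A_j\text{ for every }j\}.$$
*This module is free at the origin if and only if the $A_j$ are spanned by subsets of one basis of $A$.*

*Proof.* By (1.1.3), $A_j$ is the fiber of $\mathcal V^{\rm Inv}$ at a general point of $D_j$. So (1.3) and (2.5) give the inclusion from left to right. Conversely, a section on the right has its value at the center of any arc in the kernel of the monodromy logarithm of that arc. It is therefore tame by (2.5), and so is its product with $i$.

By Taylor expansion, $\mathcal E$ is generated by the sections
$$\Big(\prod_{j\notin I}t_j\Big)a,\qquad I\subset\{1,\dots,n\},\quad a\in\bigcap_{j\in I}A_j.$$
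A basis of $A$ adapted to all the $A_j$ thus gives a basis of $\mathcal E$.

If $\mathcal E_0$ is free, Nakayama's lemma provides a basis among these generators. The corresponding vectors $a$ form a basis of $A$. The determinant of the basis of $\mathcal E_0$ must vanish along $D_j$ to order $\operatorname{codim}A_j$. So exactly $\dim A_j$ of its members have $j\in I$, and their vectors span $A_j$. ∎

Applying the lemma on arcs shows that $\mathcal E$ is an $\mathcal O$-module for arbitrary $D$. It also shows that $\mathcal E$ contains the single-valued sections of the lattice.

**3.2. Lemma.** *Let $T=U\times B$, with $U\subset\bar S$ open and $B$ a polydisk. Let $\nu$ be a tame section on $T$ which vanishes on $(U\cap S)\times0$, and let $\mu$ be its lift vanishing there. Then $\mu$ is a section of $\mathcal E_T$, and its first derivatives in the directions of $B$, restricted to $U\times0$, belong to $\mathcal E$.*

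*Proof.* The lift is single-valued because $B$ is contractible. Pull it back to $\Delta\times B$ by an arc in $U$ with unipotent monodromy. By (1.3) and (2.6), we get a section of $\widehat{\mathcal V}$ with values in $\mathcal V^{\rm Inv}$ on $0\times B$. The same holds for its derivatives along $B$. After ramification, every arc in $T$ factors through some such $\Delta\times B$. So both assertions follow from (3.1). ∎

**3.3. Theorem.** *For arbitrary $D$, the Néron model exists if and only if $\mathcal E$ is locally free.*

*Proof.* Suppose $\mathcal J$ exists. Apply (3.2) to the tautological section on a neighborhood $U\times B$ of a point of its zero section. This gives $\operatorname{Lie}\mathcal J\subset\mathcal E$. Conversely, for $v\in\mathcal E(U)$ the section $cv$ on $U\times\mathbf C$ is tame. It extends to $\mathcal J$, and its derivative at $c=0$ shows $v\in\operatorname{Lie}\mathcal J$. So $\mathcal E$ is locally free.

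Now suppose that $\mathcal E$ is the sheaf of sections of a vector bundle $E$.

**(a) Base change.** For $T=U\times B$, the sheaf $\mathcal E_T$ is the pull-back of $\mathcal E$. One inclusion holds because $\mathcal E_T$ is an $\mathcal O$-module. For the other, write a section of $\mathcal E_T$ in a frame of $\mathcal E$. Its coefficients extend holomorphically on each slice parallel to $U$. At smooth points of the divisorial part of $D$, their negative Laurent coefficients therefore vanish. Hartogs' theorem extends them over the remaining points.

**(b) The identity component.** The tautological section on $E$ is tame, and its zero locus is $\Gamma$. By Theorem 1 the closure of $\Gamma$ in $E$ is analytic.

Suppose nonzero points of $\Gamma$ accumulate at a point of the zero section. Then there is an arc of such points centered there. After ramification it defines a nonzero invariant lattice vector whose value in $\widehat{\mathcal V}_0$ is zero. This contradicts (1.1.1).

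Let $\widehat\Gamma\subset E$ be the union of the graphs of the single-valued local sections of the lattice. We have shown that a neighborhood of the zero section contains no other point of $\widehat\Gamma$. So $\mathcal J^0=E/\widehat\Gamma$ is a complex Lie group over $\bar S$, and $E\to\mathcal J^0$ is a local isomorphism. By (a), its sections over $T$ correspond bijectively to the sections of $J$ which lift locally to $\mathcal E_T$.

**(c) Gluing.** We glue as in [15]. For each tame section $\nu$ over an open set $U$, take a copy $\nu+\mathcal J^0|_U$. Glue the copies for $\nu$ and $\nu'$ by translation, over the open set where $\nu-\nu'$ lifts locally to $\mathcal E$. The result is a complex Lie group $\mathcal J$ over $\bar S$, and its sections over any submersion are tame.

Let $\nu$ be tame on $U\times B$, and let $\nu_0$ be its restriction to $U\times0$. By (3.2), $\nu$ extends to the copy $\nu_0+\mathcal J^0$. If it also extends to $\nu'+\mathcal J^0$, then $\nu_0-\nu'$ lifts locally to $\mathcal E$, so the two copies are identified. The extension is therefore unique by (b). This is the mapping property. ∎

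**3.4. Proof of Theorem 3.** (i) Pass locally to a cyclic covering with unipotent monodromy. There the sheaf of (3.1) is free. The sheaf $\mathcal E$ is the invariant part of its direct image, and hence a direct summand of a free module. So $\mathcal J$ exists by (3.3).

For the Hausdorff property it suffices to show that the zero section is closed. Let $p$ lie in its closure, and let $\nu$ be the tautological section on a coordinate neighborhood $T$ of $p$. Then $\nu$ is tame, and its zeros accumulate at $p$.

By (2.3), $\nu$ has a single-valued lift $\mu$ near $p$ which vanishes along an arc centered at $p$. On the cyclic covering $\mu$ vanishes at the origin, so (2.6) shows $\mu\in\mathcal E_T$. As a section of $E$, it vanishes at $p$ by continuity along the arc. By uniqueness in the mapping property, the map defined by $\mu$ is the inclusion $T\to\mathcal J$. Hence $p$ lies on the zero section.

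In the unipotent case, (3.1) shows that $E_s\to\widehat{\mathcal V}_s$ has image $\mathcal V^{\rm Inv}_s$. This gives the surjection onto the identity component of [9].

On a curve, the component group is the group of germs of tame sections modulo those lifting to $\mathcal E$. Every torsion class is the class of a torsion section. So by (2.5) the component group is an extension of $H^1(\Delta^*,\mathbf H_{\mathbf Z})_{\rm tors}$ by $R$. The extension splits because $R$ is divisible.

(ii) The criterion follows from (3.1) and (3.3). It remains to show that a point $p\in E_0$ in the closure of $\Gamma$ lies in $\widehat\Gamma$. As in (3.3)(b), take an arc in $\Gamma$ centered at $p$. Along it $z=\theta\zeta+c(\tau)$, with $\theta\in\mathbf Z^n_{>0}$ and $c$ holomorphic. The arc is given by a lattice vector $u$ with $N(\theta)u=0$. In particular $u\in W_{-1}$.

The image of $p$ in $\widehat{\mathcal V}_0$ is represented by $e^{-N(c(0))}u$, and lies in every $A_j$. Therefore
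$$N_ju\in H_{\mathbf R}\cap e^{N(c(0))}F^{-1}(0)\cap W_{-3}=0.$$
So $u$ is a single-valued section of the lattice. Its value at the origin is $p$, by continuity. ∎

**3.5. Remarks.** (i) The condition in Theorem 3(ii) always holds where at most two branches of $D$ meet. It can fail for three. Take the variation $\mathbf H_1$ of abelian surfaces with period matrix
$$\begin{pmatrix}z_1+z_3&z_3\\z_3&z_2+z_3\end{pmatrix},$$
and tensor it with a constant Hodge structure of rank two and type $(1,-1),(-1,1)$. Then $\widehat{\mathcal V}_0\cong H_{1,\mathbf C}$ has dimension four. The $A_j$ are three distinct hyperplanes containing a common plane, so they have no common adapted basis. Compare [18], Remark 3.3.

(ii) At a crossing the whole model need not be Hausdorff. The Tate curve with parameter $t_1t_2$ and the section $t_1/t_2$ give the known obstruction, see [17], Example 5.7 and [20]. We do not give a criterion for the Hausdorff property of the whole model in this case. We also do not know whether condition (1.2)(b) can be omitted for $w<-1$.
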